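\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\title{Tropical realizability of oriented matroids is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the oriented matroids of signed tropical point configurations, or equivalently, those that arise from coherent matching fields. Celaya, Loho, and Yuen asked which oriented matroids these are. We prove that recognizing them is NP-complete in every rank at least three, even when a realization over the rational numbers is supplied. The same construction shows that they are not cut out from the realizable oriented matroids by finitely many forbidden configurations, and that their realizations can require exponentially large weights.
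\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the realizability of oriented matroids over the signed tropical numbers. Consider an $r\times n$ matrix whose entries are monomials $\pm t^x$. The real exponents $x$ are its \textbf{weights}. Suppose that each maximal minor has a unique term of largest exponent. The signs of these terms form the chirotope of a uniform oriented matroid of rank $r$, and an oriented matroid obtained in this way is \textbf{tropically realizable}. Substituting a large number for $t$ shows that it is realizable over $\mathbb R$. Our main result is that the converse property is hard to decide.

\begin{theorem}[Recognition]\label{thm:A}
Fix $r\geq 3$. It is NP-complete to decide whether a uniform oriented matroid of rank $r$ is tropically realizable. This remains true if the oriented matroid is presented by a matrix of rational numbers.
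\end{theorem}

\noindent
The bound on the rank is optimal. A uniform oriented matroid of rank $2$ is realized, after relabelling and reorientation, by the columns $(1,t^j)$.

Two further results need no assumption from complexity theory.

\begin{theorem}[No finite list of obstructions]\label{thm:B}
For every $r\geq 3$ and every $k$, there is a realizable uniform oriented matroid of rank $r$ that is not tropically realizable, although each of its restrictions to at most $k$ elements is.
\end{theorem}

\begin{theorem}[Exponential weights]\label{thm:C}
For every $r\geq 3$ there is a $c>0$ with the following property. For infinitely many $n$, there is a tropically realizable oriented matroid of rank $r$ on $n$ elements such that every realization with integer weights has a weight of absolute value at least $2^{cn}$.
\end{theorem}

\subsection{Classical and tropical realizability}
Over the reals, realizability is difficult already in rank $3$. Mn\"ev \cite{Mnev} proved that realization spaces are universal, and Shor \cite{Shor} gave a direct proof of NP-hardness. Bokowski and Sturmfels \cite{BS} found infinitely many minimal non-realizable oriented matroids. Goodman, Pollack, and Sturmfels \cite{GPS} showed that integer realizations can require doubly exponential coordinates. The theorems above are tropical counterparts of the last three results. All of our examples are realizable over $\mathbb Q$, so the obstructions have a different source.

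The leading terms of the maximal minors of a monomial matrix form a coherent matching field in the sense of Sturmfels and Zelevinsky \cite{SZ}. The associated oriented matroids matter in optimization. Tropical linear feasibility is equivalent to solving mean payoff games \cite{AGG}, and combinatorial pivoting rules carry over from classical to tropical linear programs \cite{ABGJ}. With this motivation, Celaya, Loho, and Yuen \cite{CLY} asked which oriented matroids arise from coherent matching fields, and which arise from the larger class of polyhedral matching fields.

The known results on the coherent case are surveyed by Allamigeon, Chen, Gaubert, and Goaoc \cite{ACGG}. In rank $3$, every uniform oriented matroid on at most eight elements is tropically realizable, and an enumeration by Allamigeon and Chen shows that some realizable ones on nine elements are not. It is proved in \cite{ACGG} that tropical and real labelled order types in dimension $d$ both number $n^{d^2n+o(n)}$. Theorem~\ref{thm:A} determines the complexity of the coherent case in every rank. In particular, unless $\mathrm{NP}=\mathrm{coNP}$, the class has no characterization by efficiently checkable obstructions.

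\subsection{Linear inequalities and disjunctions}
Brandt, Jones, Lee, and Ranganathan \cite{BJLR} encoded arbitrary systems of linear inequalities by incidences among tropical lines. Their realization spaces are convex, as is the set of weights inducing a given matching field. Linear programming therefore decides whether these spaces are empty.

A chirotope remembers only the sign of each leading term, and this leaves room for disjunctions. In a $3\times3$ matrix with positive diagonal and negative off-diagonal entries, all terms of the determinant but one are negative. If the principal $2\times2$ minors are positive and the determinant is negative, then one of the two cyclic terms must lead. The signs of the minors do not say which. We connect many such matrices by linear inequalities, in such a way that no other minor reveals the choices.

A chirotope also does not remember the coordinate axes. We recover them by taking many copies of one configuration and applying Ramsey's theorem.

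\subsection{Open questions}
Our methods leave two related problems untouched.

\begin{question}
How hard is it to recognize the oriented matroids of polyhedral matching fields?
\end{question}
\noindent This is the other half of the question in \cite{CLY}. Our proof adds up inequalities between weights, and a non-regular triangulation has no weights.

\begin{question}
In a fixed rank $r\geq3$, does the proportion of realizable uniform oriented matroids that are tropically realizable tend to zero?
\end{question}
\noindent As noted in \cite{ACGG}, the known counts leave room for an exponentially small proportion.

\subsection{Outline}
Section~\ref{sec:background} fixes notation. In Section~\ref{sec:frame} we show that a chirotope can prescribe the signs of all minors of a matrix, of every size. In Section~\ref{sec:slab} we use these signs to encode disjunctions of linear inequalities. The three theorems are deduced in Section~\ref{sec:proofs}.

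\section{Background}\label{sec:background}

We identify a uniform oriented matroid with its chirotope. For a matrix, this is the list of signs of its maximal minors. The standard basis vectors are $e_1,\dots,e_r$, and $v_a$ denotes the entry of a column $v$ in row $a$.

\subsection{Monomial matrices}
We work in the field of quotients of finite sums $\sum c_xt^x$ with $c_x,x\in\mathbb R$, ordered by their behaviour as $t\to\infty$. We write $\deg f$ for the leading exponent of $f$, and $f\sim g$ if $f/g\to1$.

A \textbf{term} of a minor is a bijection from its columns to its rows. In a matrix with entries $\pm t^x$, each term has a sign and a weight, given by its contribution to the determinant. The matrix is \textbf{generic} if, in every minor of every size, the terms have distinct weights. Each minor is then asymptotic to its heaviest term. A small perturbation of the weights makes any tropical realization of a chirotope generic, and we assume from now on that this has been done.

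The \textbf{sign table} of a matrix with non-zero minors is the list of signs of all its minors, including its entries. A \textbf{tropical realization} of a sign table is a generic monomial matrix with that table.

\subsection{Two exchange arguments}
The \textbf{slopes} of a column $v$ are the numbers $s_a(v)=\deg v_{a+1}-\deg v_a$. We say that $v$ \textbf{dominates} $u$ \textbf{in row} $a$ if
\[
\deg v_a-\deg u_a>\deg v_b-\deg u_b\qquad\text{for all }b\neq a.
\]
These notions depend only on the weights. So does the next lemma, which does not require genericity.

\begin{lemma}\label{lem:exchange}
Consider a heaviest term of an $r\times r$ determinant.
\begin{enumerate}
\item If $s_a(u)<s_a(v)$ for $1\le a<r$, then the term does not place $u$ in a later row than $v$. The same holds for heaviest assignments of $r+1$ columns to the rows in which one specified row is used twice.
\item Suppose the columns consist of a non-empty set $U$ together with columns $f_a$ for $a\in S$, and that $f_a$ dominates every member of $U$ in row $a$. Then the term places each $f_a$ in row $a$.
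\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the usual Monge exchange: otherwise, swapping $u$ and $v$ increases the weight.

For (2), draw an arrow from each $a\in S$ to the row occupied by $f_a$. The arrows form disjoint paths and cycles. Consider a maximal path $a_0\to\dots\to a_k$ with $k\ge1$. Row $a_0$ is occupied by some $u\in U$. Move $f_{a_i}$ to row $a_i$ for each $i<k$, and move $u$ to row $a_k$. Moving $f_{a_i}$ gains more than $\deg u_{a_i}-\deg u_{a_{i+1}}$, while moving $u$ loses exactly the sum of these quantities. The weight therefore increases. For a non-trivial cycle, the same comparison with any $u\in U$ shows that moving the $f_{a_i}$ increases the weight. Hence every arrow is a loop.
\end{proof}

\subsection{Coordinates in a basis}\label{sec:coordinates}
Let $B=(b_1,\dots,b_r)$ be columns of a matrix with non-zero maximal minors, and write any other column as $y=\sum_l[y]_l\,b_l$. By Cramer's rule, both $[y]_l$ and $[y]_l[z]_m-[y]_m[z]_l$ are quotients of maximal minors. The chirotope therefore determines the sign of $[y]_l$. It also determines which of $[y]_l/[y]_m$ and $[z]_l/[z]_m$ is larger.

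\section{From sign tables to chirotopes}\label{sec:frame}

Fix $r\geq3$ throughout this section. Our goal is the following reduction.

\begin{proposition}\label{prop:frame}
To each real matrix $X$ with $r$ rows and non-zero minors, one can attach a realizable uniform chirotope $\chi_X$ of rank $r$. Its elements are a bounded number of copies of the columns of $X$ and a bounded number of auxiliary elements. It has the following properties.
\begin{enumerate}
\item If $X$ is rational, a rational realization of $\chi_X$ can be computed in polynomial time.
\item If the sign table of $X$ is tropically realizable, then so is $\chi_X$.
\item In any tropical realization of $\chi_X$, after permuting and negating rows, one of the copies has the sign table of $X$.
\item Deleting a column of $X$ deletes its copies from $\chi_X$.
\end{enumerate}
\end{proposition}

\subsection{Substitution}
Suppose we are given real matrices $X_1,\dots,X_m$ with $r$ rows and non-zero minors, called \textbf{blocks}, and vectors $o_1,\dots,o_m\in\mathbb Q^r$, called their \textbf{centres}. Assume the centres are \textbf{separated}: for every set $R$ of rows, distinct maps $j\colon R\to\{1,\dots,m\}$ give distinct sums $\sum_{a\in R}(o_{j(a)})_a$. Multiply row $a$ of $X_j$ by $T^{(o_j)_a}$, and place the resulting matrices side by side.

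By Laplace expansion, each minor of this matrix is a sum of distinct powers of $T$, one for each way of distributing its rows among the blocks. Each coefficient is, up to a fixed sign, a product of minors of the blocks. For large $T$, the sign is that of the heaviest distribution, where every column is weighted by the centre of its block. Thus the sign table depends only on the centres and the sign tables of the blocks.

If the sign tables of the blocks are tropically realizable, then so is the resulting table. Indeed, replace each block by a tropical realization, put $T=t^K$ with $K$ large, and perturb. If the blocks are rational and the centres are fixed, then a suitable perfect power $T$ of polynomial bit size is large enough and gives a rational matrix.

\subsection{Construction of $\chi_X$}
A \textbf{cell} consists of the block $X$, centred at the origin, and the following blocks of one column each.
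\[
\begin{array}{llll}
\text{column}&\text{indices}&\text{entries}&\text{centre}\\ \hline
c_{a,\eta}&1\le a\le r,\ \ \eta\in\{\pm1\}^r,\ \eta_a=1&\eta&e_a\\
p_{a,b}&1\le a,b\le r,\ \ a\ne b&(1,\dots,1)&10(e_b-e_a)\\
q_{a,i}&1\le a,i\le r&(1,\dots,1)&-100\,e_a\\
f_a&1\le a\le r&(1,\dots,1)&-1000\sum_b|b-a|\,e_b
\end{array}
\]
We call the columns $p_{a,b}$, $q_{a,i}$, and $f_a$ \textbf{markers}. Take $N$ cells, where $N$ depends only on $r$ and is chosen below. Translate the centres in the $\nu$th cell by $10^4\nu\,(1,2,\dots,r)$. Finally, perturb all centres very slightly, once and for all, so that they are separated.

The \textbf{model} is the real matrix obtained by substitution with $T$ large, and $\chi_X$ is its chirotope. Parts (1), (2), and (4) of Proposition~\ref{prop:frame} follow from the previous subsection.

The centres in a later cell have larger slopes than those in an earlier cell. By Lemma~\ref{lem:exchange}(1), any $r$ markers from distinct cells, taken in increasing order, have $\chi_X=+$.

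\subsection{Recovering the coordinate axes}

\begin{proof}[Proof of Proposition~\ref{prop:frame}(3)]
Let $Y$ be a tropical realization of $\chi_X$. Call the column $f_1$ of each cell its \textbf{pin}. Colour each pair of pins by the sign vector of the earlier one, together with the ordering of the coordinates of the difference of their weight vectors. If $N$ is large, Ramsey's theorem gives $2r+1$ pins with a common sign vector and a common ordering.

After negating and permuting rows, these pins have positive entries, and each slope $s_a$ increases along them. Any $r$ of them have positive determinant, so the chirotope of $Y$ is still $\chi_X$ and not its negative. We discard the other pins and work in the cell of the middle pin. There are $r$ pins on each side of this cell. Let $\pi^-$ and $\pi^+$ be the nearest on the left and on the right.

\textbf{The markers lie between the pins.} Let $u$ be a marker of the middle cell, and let $1\le a<r$. We claim that $u_a$ and $u_{a+1}$ are positive, and that $s_a(\pi^-)<s_a(u)<s_a(\pi^+)$.

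Choose a basis $B=(b_1,\dots,b_r)$, in increasing order, consisting of $a$ pins before $\pi^-$ and $r-a$ pins after $\pi^+$. The columns $B\cup\{\pi^-,u,\pi^+\}$ are markers from distinct cells, so all their increasing $r$-tuples have positive determinant. By Section~\ref{sec:coordinates}, each coordinate $[z]_l$ has the same sign for $z=\pi^-,u,\pi^+$. Moreover, each ratio $[u]_l/[u]_m$ lies between the corresponding ratios for $\pi^-$ and $\pi^+$.

Let $z=\pi^\pm$, and consider the sum $z_a=\sum_l[z]_l\,(b_l)_a$. Assign the columns $B\cup\{z\}$ to the rows, using row $a$ twice. Up to a constant, the degree of the $l$th summand is the largest weight of such an assignment with $b_l$ in row $a$. By Lemma~\ref{lem:exchange}(1), the unique heaviest assignment is the monotone one, which places $b_a$ and $z$ in row $a$. Thus the summand $l=a$ has strictly largest degree. The same argument applies to row $a+1$, with the summand $l=a+1$. Hence
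\[
z_a\sim[z]_a\,(b_a)_a,\qquad z_{a+1}\sim[z]_{a+1}\,(b_{a+1})_{a+1}.
\]
The ratio of any two summands for $u$ lies between the ratios for $\pi^-$ and $\pi^+$. So the same summands lead for $z=u$, and the displayed formulas hold for $u$ as well. It follows that $u_a,u_{a+1}>0$ and that $s_a(u)$ lies between $s_a(\pi^-)$ and $s_a(\pi^+)$. The inequalities are strict by genericity.

\textbf{Comparing the markers.} Let $u,v$ be markers of the middle cell. Complete them to a basis using $a-1$ pins on the left and $r-a-1$ on the right. By Lemma~\ref{lem:exchange}(1), the sign of this basis is the sign of $s_a(v)-s_a(u)$. This holds both in $Y$ and for the centres in the model, so the slopes of the markers are ordered in the same way in both.

In particular, if $u$ is one of the $p$'s or $q$'s, then $s_b(f_a)>s_b(u)$ for $b<a$ and $s_b(f_a)<s_b(u)$ for $b\geq a$. Hence $f_a$ dominates $u$ in row $a$. By Lemma~\ref{lem:exchange}(2), the sign of any $2\times2$ minor of the $p$'s and $q$'s can be read from $\chi_X$, by adjoining the $f_a$ for the other rows. These signs therefore agree in $Y$ and in the model. In the model, $p_{a,b}$ dominates $q_{a,i}$ in row $a$. Since the markers are positive, it does so in $Y$ too.

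\textbf{The signs of the columns $c_{a,\eta}$.} Let $y=c_{a',\eta}$ lie in the middle cell, and fix any row $a$. We show that $y_a$ has sign $\eta_a$ in $Y$. Use coordinates in the basis $Q=(q_{a,1},\dots,q_{a,r})$.

We first examine the model. When a column of $Q$ is replaced by $y$ or by $p_{a,b}$, the heaviest term places the new column in row $a$. So $[y]_l/[p_{a,b}]_l$ has sign $\eta_a$. Now fix $l\ne m$, and let $Q'$ be $Q$ without its $l$th and $m$th columns. The heaviest term of $\det(Q',y,p_{a,b})$ places $y$ in row $a$ and $p_{a,b}$ in row $b$. Its sign is $\eta_a$ times the sign of $\det(Q',e_a,e_b)$.

The linear function $\det(Q',e_a,\cdot)$ vanishes on $e_a$ and on the columns of $Q'$. These columns are positive, and there is at least one because $r\geq3$. Hence $\det(Q',e_a,e_b)$ takes both signs as $b$ varies. It follows that $[y]_l/[y]_m$ lies between two of the ratios $[p_{a,b}]_l/[p_{a,b}]_m$. By Section~\ref{sec:coordinates}, this statement and the sign of $[y]_l/[p_{a,b}]_l$ carry over to $Y$.

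In $Y$, domination and Lemma~\ref{lem:exchange}(2) give $[p_{a,b}]_l\sim(p_{a,b})_a\,[e_a]_l$. Thus all the ratios $[p_{a,b}]_l/[p_{a,b}]_m$ are asymptotic to $[e_a]_l/[e_a]_m$, and so is $[y]_l/[y]_m$. Consequently there is a $\kappa$ of sign $\eta_a$ such that $[y]_l\sim\kappa\,[e_a]_l$ for every $l$. Compare the sums
\[
y_a=\sum_l[y]_l\,(q_{a,l})_a,\qquad 1=\sum_l[e_a]_l\,(q_{a,l})_a.
\]
The second is the expansion of $\det Q$ along row $a$, divided by $\det Q$. Its summands have distinct degrees by genericity. Therefore $y_a\sim\kappa$, as required.

\textbf{The minors of $X$.} Fix $a$. After row $a$ is deleted, the columns $c_{a,\eta}$ of $Y$ meet every open orthant, so their convex hull contains the origin. Their entries in row $a$ are positive. Thus $e_a$ is a non-negative combination of the $c_{a,\eta}$.

A minor of the middle copy of $X$, with rows $R$ and columns $U$, is up to a fixed sign the determinant of $U$ and the vectors $e_a$ for $a\notin R$. By multilinearity, this is a non-negative combination of the determinants in which each $e_a$ is replaced by some $c_{a,\eta}$. The signs of these determinants are values of $\chi_X$. In the model, $c_{a,\eta}$ dominates the centre of $X$ in row $a$. By Lemma~\ref{lem:exchange}(2), all these signs equal the sign prescribed by the table of $X$.
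\end{proof}

\section{Sign tables with three rows}\label{sec:slab}

A \textbf{slab system} in positive real variables $x_1,\dots,x_n$ is a finite list of constraints of the form
\begin{equation}\label{eq:slab}
L(x)>0\quad\text{or}\quad L(x)+W(x)<0.
\end{equation}
Here $L$ and $W$ are integer linear forms, and $W$ is non-zero with non-negative coefficients. The \textbf{size} of the system is $n$ plus the sum of the absolute values of all coefficients. A strict inequality $L(x)>0$ with $L\neq0$ is a special case: if the coefficients of $W$ are the absolute values of those of $L$, the second alternative is impossible.

\begin{proposition}\label{prop:slab}
From a slab system of size $\sigma$ one can compute, in time polynomial in $\sigma$, a rational matrix $X$ with three rows, $O(\sigma)$ columns, and non-zero minors. It has disjoint \textbf{distinguished triples} of columns, one for each constraint, and the following properties.
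\begin{enumerate}
\item Let $J$ be a set of columns. If some positive $x$ satisfies every constraint whose triple is contained in $J$, then the sign table of the columns $J$ is tropically realizable.
\item There are columns $u_j,v_j$ such that, in every tropical realization of the sign table of $X$, the numbers $x_j=s_2(u_j)-s_2(v_j)$ are positive and solve the system.
\end{enumerate}
\end{proposition}

\subsection{Columns with heads}
In this section rows are indexed modulo $3$, so each column has three slopes $s_1,s_2,s_3$, with sum zero. A column has \textbf{head} $i$ if it is positive in row $i$ and negative in the other two rows. All our columns will have heads. The slope $s_i(v)$ is \textbf{mixed} if $v_i$ and $v_{i+1}$ have opposite signs, that is, if the head of $v$ is $i$ or $i+1$.

Two distinct terms of a minor differ by a transposition or by a $3$-cycle. Up to sign, the difference of their weights is accordingly
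\begin{equation}\label{eq:differences}
s_i(u)-s_i(v)\qquad\text{or}\qquad s_1(u)+s_2(v)+s_3(w),
\end{equation}
for distinct columns $u,v,w$. If all slopes in this expression are mixed, the two terms have opposite signs. If exactly one is unmixed, they have the same sign. In particular, a sign table determines the order of any two mixed slopes $s_i(u)$ and $s_i(v)$.

Suppose that $w_1,w_2,w_3$ have heads $1,2,3$. This is the sign pattern familiar from the theory of M-matrices. The diagonal term is the only positive term of $\det(w_1,w_2,w_3)$. The weights of the other five terms, relative to the diagonal, are
\begin{equation}\label{eq:five}
s_i(w_i)-s_i(w_{i+1})\quad(i=1,2,3),\qquad \sum_i s_i(w_i),\qquad -\sum_i s_i(w_{i+1}).
\end{equation}
In a generic monomial matrix, the determinant is positive exactly when all five numbers are negative.

\subsection{Registers and chains}
We first describe the slopes abstractly. A \textbf{register} has a \textbf{class} in $\{1,2,3\}$, a \textbf{label} in a free abelian group $\Lambda$, and a \textbf{value}, which is an integer affine function of $x$. Labels will give the weights on a coarse scale, and values will give them on a fine scale. We introduce generators of $\Lambda$ as they are needed.

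For each variable $x_j$, create registers $b_j,b_j'$ of class $2$ with values $x_j,0$. Their common label is a new generator.

For each constraint \eqref{eq:slab}, take new generators $\alpha,\beta$. For $\delta=0,1$, create \textbf{special} registers $A^\delta,B^\delta,C^\delta$ of classes $1,2,3$, with labels $\alpha,\beta,-\alpha-\beta$. Give $A^\delta$ and $B^\delta$ the value $\delta$. The value of $C^\delta$ is defined below. All other registers are \textbf{ordinary}. The pairs $\{b_j,b_j'\}$, $\{A^0,A^1\}$, $\{B^0,B^1\}$, and $\{C^0,C^1\}$ are called \textbf{twins}.

Each constraint receives two \textbf{chains}, one for each $\delta$. Put $L^0=L$ and $L^1=L+W$. Let $k-2$ be the sum of the absolute values of the coefficients of $L^\delta$. For $1<i<k$, choose $(y_i,y_i')$ of the form $(b_j,b_j')$ or $(b_j',b_j)$, so that the values of the differences $y_i'-y_i$ add up to $L^\delta$. Put $y_k=B^\delta$. Let $y_1=y_1'$ and $h_1,\dots,h_k$ be new registers of class $2$, each with value $0$ and a new generator as its label. Let $d_1,\dots,d_{4k-1}$ be the sequence
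\[
y_1,h_1,\ y_2,h_2,\ \dots,\ y_k,h_k,\qquad h_1,y_1',\ \dots,\ h_{k-1},y_{k-1}',\ h_k.
\]
Put $n_0=A^\delta$ and $n_{4k-1}=C^\delta$. Create registers $n_1,\dots,n_{4k-2}$, where $n_\ell$ has class $1$ for even $\ell$ and class $3$ for odd $\ell$. The \textbf{triangles} of the chain are
\[
\Delta_\ell=\{n_{\ell-1},d_\ell,n_\ell\},\qquad 1\le \ell\le 4k-1.
\]
Define the label and value of $n_\ell$ recursively, by requiring that the labels in $\Delta_\ell$ add up to $0$ and the values add up to $10(-1)^{\ell+\delta}$.

As formal sums of registers,
\begin{equation}\label{eq:telescope}
\sum_\ell(-1)^{\ell-1}(n_{\ell-1}+d_\ell+n_\ell)=A^\delta+B^\delta+C^\delta-\sum_{1<i<k}(y_i'-y_i).
\end{equation}
So the recursion does give $C^\delta$ the label $-\alpha-\beta$, and
\begin{equation}\label{eq:value}
A^\delta+B^\delta+C^\delta\quad\text{has value}\quad L^\delta(x)-(-1)^\delta\,10(4k-1).
\end{equation}
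In particular, the value of $C^1$ exceeds that of $C^0$ by more than $W(x)$. Each triangle contains at most one register that has a twin. The special registers lie in $\Delta_1$, $\Delta_{2k-1}$, and $\Delta_{4k-1}$, all of which have odd index.

The order of the $d_\ell$ was chosen so that the labels satisfy no unintended short relations.

\begin{lemma}\label{lem:labels}
Distinct registers of the same class have the same label only if they are twins. If three registers of classes $1,2,3$ have labels adding up to zero, then up to replacing registers by their twins, they form a triangle of a chain or the triple $A^0,B^0,C^0$ of a constraint.
\end{lemma}

\begin{proof}
The labels of class $2$ are generators, and they coincide only for twins. Every label of class $1$ or $3$ involves the generator $\alpha$ of its own constraint and of no other. We may therefore consider one constraint at a time.

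In one of its chains, let $\lambda_i$ and $\mu_i$ be the labels of $y_i$ and $h_i$. Put $\alpha_I=\alpha+\sum_{i\in I}(\lambda_i-\mu_i)$. The labels of class $1$ are the $\alpha_J$, where $J$ is an initial or final segment of $\{1,\dots,k\}$. The labels of class $3$ are
\[
-\alpha_I-\lambda_j,\qquad\text{where }I=\{1,\dots,j-1\}\text{ or }I=\{j+1,\dots,k\}.
\]
The generators $\mu_i$ and $\lambda_1$ occur in this chain only. The $\mu_i$ identify any non-empty segment and its chain, and a non-empty $I$ determines $j$. If $I$ is empty, then $j=1$ or $j=k$, and $\lambda_1\neq\lambda_k=\beta$. This proves the first assertion.

For the second, suppose that $\alpha_I+\lambda_j-\alpha_J$ is a generator, where $J$ may belong to either chain. If $I$ is non-empty, the coefficients of the $\mu_i$ show that $J$ belongs to the same chain, contains $I$, and has at most one further element. Since $J$ is a segment, it equals $I$ or $I\cup\{j\}$. Both cases are triangles.

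If $I$ is empty, then $J$ has at most one element. When $J$ is empty, we obtain $\Delta_1$ for $j=1$ and the special triple for $j=k$. When $J=\{m\}$, we must have $\lambda_m=\lambda_j$. This gives $\Delta_2$ for $j=1$, and the last triangle of a chain for $j=k$.
\end{proof}

\subsection{Construction of the matrix}
We assign to each entry a sign and a formal weight, which is a pair consisting of a label and a value. Slopes and terms then have labels and values too.

An ordinary register $\rho$ of class $i$, with label $\lambda$ and value $v$, gives two columns. The column $\rho^+$ has head $i$, and the column $\rho^-$ has head $i+1$. The formal weights of $\rho^\pm$ in rows $i,i+1,i+2$ are
\[
(0,0),\qquad(\lambda,\,v\pm1),\qquad(\omega,0),
\]
where $\omega$ is a new generator for each column.

A constraint gives a distinguished triple $z_1,z_2,z_3$. The column $z_i$ has head $i$ and formal weight $(0,0)$ in row $i$. Its other weights are determined by
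\[
\bigl(s_1(z_1),s_2(z_2),s_3(z_3)\bigr)=(A^0,B^0,C^0),\qquad
\bigl(s_1(z_2),s_2(z_3),s_3(z_1)\bigr)=(A^1,B^1,C^1).
\]
Each $z_i$ has slopes with labels $\alpha,\beta,-\alpha-\beta$. Its two mixed slopes are special registers.

Next we choose a homomorphism $\varphi\colon\Lambda\to\mathbb Z$ that takes different values on any two terms of a minor whose labels differ. Let $D=O(\sigma^3)$ exceed the number of such pairs of terms. We assign the generators one at a time. Each pair excludes at most one value of the last generator that it involves, so each generator can be chosen from any prescribed set of $D$ integers.

In every chain, take $\varphi(\mu_k)\in[0,D)$, and take $\varphi(\mu_i)\in[3D,4D)$ for $i<k$. Take each $\varphi(\beta)$ in $[D,2D)$, and take the remaining generators, other than the $\omega$'s, in $[2D,3D)$. Then
\begin{equation}\label{eq:phi}
\varphi(\mu_k)<\varphi(\beta)<\varphi(\lambda_1),\qquad \varphi(\lambda_i)<\varphi(\mu_i)\quad(i<k).
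\end{equation}
Finally, let $M$ be the largest absolute value of $\varphi$ on the label of a register, and take each $\varphi(\omega)$ in $[-5M-D,-5M)$. All these integers are bounded by a polynomial in $\sigma$.

A term of a minor is \textbf{leading} if its label maximizes $\varphi$. A term that involves an $\omega$ is not leading if some other term involves none.

\begin{lemma}\label{lem:ties}
Every minor, other than the determinant of a distinguished triple, has at most two leading terms. If it has two leading terms of opposite signs, the difference of their values has a constant non-zero sign on the region where all $x_j\geq100$.
\end{lemma}

\begin{proof}
Two leading terms have the same label, so the corresponding expression \eqref{eq:differences} has label zero. Each column occurs in it at most once, so none of its slopes involves an $\omega$.

\textbf{Three leading terms.} Suppose a $3\times 3$ minor has at least three leading terms. The labels of the three even terms have the same sum as those of the three odd terms. Hence, if three terms of one parity lead, all six do. In every case, then, some leading term differs from two others by transpositions. The column moved by both transpositions has two slopes free of $\omega$, so it belongs to a distinguished triple. Each of the other two columns shares the label of a slope with it. By Lemma~\ref{lem:labels}, they are the other members of that triple.

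\textbf{Two terms differing by a transposition.} If one of the two slopes is unmixed, then both columns lie in one distinguished triple, and the other slope is mixed. The terms then have the same sign. Otherwise, Lemma~\ref{lem:labels} shows that the slopes come from one register or from twins. Up to sign, the difference of values is $2$, or $1$, or within $2$ of some $x_j$, or the value of $C^1-C^0$. Each of these is positive.

\textbf{Two terms differing by a $3$-cycle.} The columns do not form a distinguished triple. By Lemma~\ref{lem:labels}, the three labels are those of a triangle $\Delta_\ell$. At most one of them is special, so at most one slope is unmixed. If one is, the terms have the same sign. Otherwise, the difference of values is the sum $\pm10$ of $\Delta_\ell$, with two kinds of correction. The offsets $\pm1$, together with a possible replacement of $A^\delta$ or $B^\delta$ by its twin, change it by at most $3$. A possible replacement of $b_j$, $b_j'$, or $C^\delta$ by its twin changes it by at least $100$ in a fixed direction. At most one replacement occurs, so the sign is constant and non-zero.
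\end{proof}

We now define $X$. Evaluate all values at $x=(100,\dots,100)$. Let $V$ be a positive integer, polynomial in $\sigma$, that bounds the difference between the values of any two terms of a minor. Put $\theta=1+1/V$ and $\tau=16V$. An entry with sign $\varepsilon$, label $\lambda$, and value $v$ becomes the rational number
\[
\varepsilon\,\tau^{\varphi(\lambda)}\theta^{v}.
\]
These numbers have polynomial bit size.

Since $\theta^V<3$, the non-leading terms of a minor have total absolute value less than $15/\tau<1/V$ times that of any leading term. Two leading terms with different values differ in absolute value by at least $1/V$ times the smaller one. Together with Lemma~\ref{lem:ties}, this gives the following description.

\begin{enumerate}
\item[(S1)] Every minor of $X$, other than the determinant of a distinguished triple, has the sign of its leading terms of largest value.
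\item[(S2)] For every distinguished triple, $\det(z_1,z_2,z_3)<0$.
\end{enumerate}
For (S2), note that all six terms lead, so they are within a factor of $3$ of each other. Five of them are negative. This is the only place where $X$ behaves differently from a monomial matrix.

\subsection{Tropical realizations of the sign table}

\begin{proof}[Proof of Proposition~\ref{prop:slab}]
\textbf{From a solution to a realization.} Let $x$ satisfy the constraints whose triples lie in $J$. Scale $x$ by a large positive number. Then all $x_j\ge100$, and by \eqref{eq:value}, for each of these constraints either $A^0+B^0+C^0$ has positive value or $A^1+B^1+C^1$ has negative value.

Give an entry with label $\lambda$ and value $v$ the weight $K\varphi(\lambda)+v(x)$, with $K$ large. Perturb the weights slightly to make the matrix generic. By Lemma~\ref{lem:ties} and (S1), every minor other than a distinguished determinant has the same sign as in $X$. For a distinguished triple in $J$, one of the last two numbers in \eqref{eq:five} is positive. Its determinant is therefore negative, in agreement with (S2). This proves (1).

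\textbf{The determinant of a triangle.} To each triangle we attach three columns $w_1,w_2,w_3$ with heads $1,2,3$. If the value sum is $-10$, any special register in the triangle has $\delta=0$. We represent its register of class $i$ by $w_i=\rho^+$ if it is an ordinary register $\rho$, and by $w_i=z_i$ if it is special. If the value sum is $+10$, any special register has $\delta=1$. We then represent the register of class $i$ by $w_{i+1}=\rho^-$ or by $w_{i+1}=z_{i+1}$.

We claim that $\det(w_1,w_2,w_3)>0$ in $X$. One of the two cyclic terms has the same label as the diagonal term, and its value is smaller by at least $7$. The other cyclic term involves an $\omega$. So does each transposition, with one exception when the triangle contains a special register, say of class $i$.

To handle the exception, compare the labels of the triangle, class by class, with $\alpha,\beta,-\alpha-\beta$. If the value sum is $-10$, then by \eqref{eq:five} the exceptional term is non-leading provided the triangle's label of class $i-1$ has the smaller image under $\varphi$. If the value sum is $+10$, it is non-leading provided the triangle's label of class $i+1$ has the larger image. These conditions are equivalent, because both triples of labels add up to zero. For $i=1,2,3$ they read
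\[
\varphi(\lambda_1)>\varphi(\beta),\qquad \sum_{j<k}\varphi(\lambda_j-\mu_j)<0,\qquad \varphi(\mu_k)<\varphi(\beta).
\]
All three hold by \eqref{eq:phi}. The claim now follows from (S1).

\textbf{From a realization to a solution.} Take any tropical realization of the sign table of $X$. For an ordinary register $\rho$ of class $i$, put $\langle\rho\rangle=s_i(\rho^+)$. For a special register $\rho$, let $\langle\rho\rangle$ be the corresponding mixed slope of $z_1$, $z_2$, or $z_3$. Put $x_j=\langle b_j\rangle-\langle b_j'\rangle$. By (S1), the signs of the $2\times2$ minors give
\begin{equation}\label{eq:orders}
s_i(\rho^-)<\langle\rho\rangle,\qquad x_j>0,\qquad s_i(z_i)<s_i(z_{i+1}).
\end{equation}

The determinant attached to each triangle is positive, so all five numbers \eqref{eq:five} are negative for it. For a triangle with value sum $-10$, this says that the numbers $\langle\rho\rangle$ of its registers have negative sum. For a triangle with value sum $+10$, it says, together with \eqref{eq:orders}, that they have positive sum. Substituting into \eqref{eq:telescope} for the two chains of a constraint, we find
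\begin{equation}\label{eq:bounds}
\sum_i s_i(z_i)<L(x),\qquad \sum_i s_i(z_{i+1})>L(x)+W(x).
\end{equation}

By (S2), one of the five numbers \eqref{eq:five} for $z_1,z_2,z_3$ is positive. The first three are negative by \eqref{eq:orders}. Hence $\sum_i s_i(z_i)>0$ or $\sum_i s_i(z_{i+1})<0$, and \eqref{eq:bounds} gives the constraint \eqref{eq:slab}. This proves (2), with $u_j=b_j^+$ and $v_j=(b_j')^+$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

Fix $r\geq3$. Given a slab system, take the matrix $X$ of Proposition~\ref{prop:slab}. If $r>3$, append rows $a=4,\dots,r$, with entry $T^{aj}$ in column $j$, for $T$ large. In any minor, the highest power of $T$ is obtained in exactly one way: the new rows are matched in increasing order with the last columns. Its coefficient is, up to a fixed sign, a minor of $X$ or $1$. As in Section~\ref{sec:frame}, we may take $T$ of polynomial bit size, or $T=t^K$ in a tropical realization. The enlarged matrix therefore retains properties (1) and (2) of Proposition~\ref{prop:slab}.

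Now apply Proposition~\ref{prop:frame}. We obtain, in polynomial time, a rational realization of a uniform oriented matroid of rank $r$ on $O(\sigma)$ elements. It is tropically realizable if and only if the slab system has a positive solution. It remains to choose the system.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For membership in NP, guess the signs of the entries and one term of each maximal minor. Check that these terms have the prescribed signs. The weights that make them the unique heaviest terms are the solutions of a system of strict linear inequalities, which can be tested in polynomial time.

For hardness we use \textsc{Set Splitting}. Given subsets of $\{1,\dots,n\}$ of size at most three, it is NP-complete to decide whether the elements can be coloured with two colours so that no subset is monochromatic \cite[Problem SP4]{GJ}. Write each subset as $\{i,j,l\}$, repeating an element if necessary. In positive variables $x_0,\dots,x_n$, impose the constraints
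\[
x_j>4x_0\ \text{ or }\ x_j<x_0\quad(1\le j\le n),\qquad\quad 3x_0<x_i+x_j+x_l<12x_0\quad\text{for each subset}.
\]
This is a slab system of linear size, where the disjunctions have $W=3x_0$. Given a solution, colour $j$ according to which alternative holds. The remaining inequalities exclude monochromatic subsets. Conversely, a valid colouring gives the solution with $x_0=2$ and $x_j\in\{1,9\}$.
\end{proof}

\begin{remark}
When the system is solvable, our real and tropical realizations have entries of the same signs. Dividing each column by its first entry turns both into affine point configurations with the same order type. Tropical realizability of a chirotope is unaffected by reorientation. Theorem~\ref{thm:A} therefore also holds for the tropical order types of \cite{ACGG}, already for rational point sets in the plane.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take the system $x_1<x_2<\dots<x_m<x_1$ with $m>\max(k,1)$. It has no solution, so the oriented matroid is not tropically realizable. A set of at most $k$ elements involves copies of at most $k$ columns of $X$. It therefore avoids all copies of some column in a distinguished triple. Deleting that column removes one inequality, and the remaining inequalities have a positive solution. By Proposition~\ref{prop:slab}(1) and Proposition~\ref{prop:frame}(2) and (4), the restriction is tropically realizable.
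\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take the solvable system $x_{j+1}>2x_j$ for $1\le j<m$. The oriented matroid has $n=\Theta(m)$ elements. Suppose it is realized with integer weights of absolute value at most $H$, with a unique heaviest term in each maximal minor.

Add $aj/(4r^2n)$ to the weight in row $a$ and column $j$. This increases the weight of each term by at most $1/4$, so it preserves the chirotope. The weights of the two terms of any $2\times2$ minor now differ by at least $1/(4r^2n)$. After a further small perturbation, the matrix is generic, and all these differences lie between $1/(5r^2n)$ and $4H+1$ in absolute value.

By Proposition~\ref{prop:frame}(3) and Proposition~\ref{prop:slab}(2), some of these differences form a positive solution $x_1,\dots,x_m$ of the system. Hence
\[
4H+1\ \geq\ x_m\ \geq\ 2^{m-1}x_1\ \geq\ \frac{2^{m-1}}{5r^2n}.
\]
For a suitable $c>0$, this gives $H\geq2^{cn}$ for all large $m$.
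\end{proof}

\end{document}
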